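\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\bR}{{\boldsymbol R}_{\orho}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\subs}[2]{\par\medskip\noindent #1. {\em #2.}}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.} \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}}{$\;\;\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf On the $L$-functions of universal deformations\\ for random knots}
\end{center}
\begin{center}
Claude\\
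Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We answer two problems of Mazur, on the universal deformation of an $\SL$-representation of a knot group, for almost all knots in the random bridge model. With probability tending to one, the deformation ring is a finite flat complete intersection over the weight algebra, the twisted knot module is torsion with vanishing $\mu$-invariant, and every zero of the $L$-function has order exactly two. For large bridge number we also determine the distribution of the twisted knot module and of the number of zeroes.

\sect{Introduction}

In the dictionary between knots and primes ([Mo]), the universal deformation of an $\SL$-representation of a knot group corresponds to a Hida family, and the trace of a meridian corresponds to the weight. Let $k$ be a finite field with $q$ elements, of odd characteristic $p$, and let $\cO$ be its ring of Witt vectors. Let $K\subset S^3$ be a knot with exterior $E_K$, group $G_K$ and meridian $\mu$. An absolutely irreducible representation $\orho:G_K\to\SL(k)$ has a universal deformation $\brho:G_K\to\SL(\bR)$ ([MTTU]). Kitayama, Morishita, Tange and Terashima [KMTT] introduced the twisted knot module $H_1(\brho):=H_1(E_K;\brho)$ and its order $L_K(\brho)$, which are the counterparts of a Selmer module and its algebraic $p$-adic $L$-function. They put two questions of Mazur ([Ma; page 440]) into the following form.

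\medskip
(1) Is $H_1(\brho)$ a torsion module over $\bR$?

(2) What are the orders of the zeroes of $L_K(\brho)$?
\medskip

They gave a criterion for (1) and computed four examples. Tange, Tran and Ueki [TTU] showed that the zeroes of the corresponding torsion function are double for twist knots. B\'enard, Tange, Tran and Ueki [BTTU] extended this to the geometric components of the odd-twisted Whitehead links, and obtained order at least two for a family of double twist knots. The analogue of (1) holds on the geometric component of every hyperbolic knot, by [MP]. No answer of this kind holds for all knots and all representations. For instance, a torus knot may have a curve of irreducible representations killing the Seifert fiber, and none of these is acyclic (cf.\ [BTTU]).

Here we solve both problems for almost all knots. Fix $b$, and a probability measure on the braid group $B_{2b}$ whose support contains the identity and generates the group. A {\em random $b$-bridge knot of length $\ell$} is the plat closure of the $\ell$-th step of the random walk, conditioned to be a knot. We call $\orho$ {\em admissible} if it is absolutely irreducible and $\tr\orho(\mu)\neq0,2$. Let $x_0\in\cO$ be the Teichm\"uller lift of $\tr\orho(\mu)$. We regard $\bR$ as an algebra over the {\em weight algebra} $\Lambda:=\cO[[T]]$ by $T\mapsto\tr\brho(\mu)-x_0$.

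\begin{stm}{Theorem A}
Fix $k$ and $b\geq7$. With probability tending to $1$ as $\ell\to\infty$, a random $b$-bridge knot $K$ of length $\ell$ has the following properties for every admissible $\orho:G_K\to\SL(k)$.

{\rm(1)} $\bR$ is a complete intersection, finite and flat over $\Lambda$. In particular, $\orho$ lifts to characteristic zero.

{\rm(2)} $H_1(\brho)$ is a torsion $\bR$-module, and is free of finite rank over $\cO$.

{\rm(3)} Suppose that the image of $\orho$ has more than $120$ elements. Then $\bR$ is reduced. For every height one prime $\fp$ containing $L_K(\brho)$, the ring $(\bR)_\fp$ is a discrete valuation ring, $H_1(\brho)_\fp\simeq\kappa(\fp)^{\oplus2}$, and $L_K(\brho)$ has order exactly $2$ at $\fp$.
\end{stm}

The initial Fitting ideal of $H_1(\brho)$ is principal for admissible $\orho$, and $L_K(\brho)$ denotes a generator. This agrees with the definition in [KMTT] when $\bR$ is factorial. Part (1) corresponds to the finite flatness of Hida's Hecke algebra over the weight algebra, and part (2) to the torsion property together with $\mu=0$. Part (3) says that, away from the excluded cases, the double zeroes seen in the known examples are the generic behaviour.

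Our second result gives the number of zeroes. Call $\orho$ {\em \'etale} if $\Lambda\to\bR$ is an isomorphism. Consider the admissible, surjective, \'etale representations $\orho$ of a random $b$-bridge knot group. The {\em density} of a property is the expected number of these having the property, divided by the expected number of all of them, in the limit $\ell\to\infty$ followed by $b\to\infty$.

\begin{stm}{Theorem B}
Let $q\geq13$. For each $j$, the density of an isomorphism class of $H_1(\brho)\otimes\Lambda/\fm_\Lambda^j$ equals the limiting probability of that class for the cokernel of a uniformly random alternating matrix of large even size over $\Lambda/\fm_\Lambda^j$. The density with which $L_K(\brho)$ has exactly $\lambda$ distinct zeroes in the open unit disk of $\overline{\mathbb{Q}}_p$ is
$$q^{-\lambda}\,\prod_{i=1}^{\lambda}(1-q^{-2i})^{-1}\,\prod_{i=1}^{\infty}(1-q^{1-2i}).$$
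\end{stm}

The field $k$ is fixed in both theorems. We make no assertion for $b<7$ or for the two excluded traces.

Equidistribution in finite quotients was applied to random $3$-manifolds by Dunfield and Thurston [DT], and the resulting statistics were determined by Sawin and Wood [SW]. The properties in Theorem A cannot be read off from any one finite quotient, since a bad point of ${\rm Spec}(\bR)$ may be arbitrarily ramified. We prove instead a transversality theorem, modelled on that of Kleiman [Kl], in which the moving family consists of $p$-adic powers of Dehn twists. It holds in characteristic $p$ as well as in characteristic $0$.

Twist flows and the traces of simple curves were used in this way, for ergodicity and orbit closures, by Goldman and Xia [GX] and by Salehi Golsefidy and Tamam [GT]. Generating a monodromy group by twists in two handlebodies goes back at least to [GLLM]. The Pfaffian attached to two isotropic subbundles appears in Mumford's work [Mu]. The law in Theorem B is the analogue over $\Lambda$ of the models of [PR] and [BKLPR] for Selmer groups (see [EJV] for $\lambda$-invariants). Theorem A (3) uses the classification of finite braid orbits completed in [LLL] and [BM]. Parts (1) and (2) do not.

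The paper is arranged as follows. Section 1 writes down equations for $\bR$ and $L_K(\brho)$ from a bridge presentation. Section 2 shows that twist flows move these equations in every direction. Theorem A is proved in Section 3, and Theorem B in Section 4.

\medskip\noindent
{\bf Notation.} The maximal ideal of a local ring $A$ is $\fm_A$, and the residue field at a prime $\fp$ is $\kappa(\fp)$. The standard symplectic form on $A^2$ is $\omega$. Throughout, $b\geq7$, $n:=2b$ and $d:=2b-2$.

\sect{1. Bridge presentations and universal deformations}

In this section, we describe the deformation ring and the twisted knot module by $d$ power series in $d$ variables, which depend continuously on a profinite braid.

\subs{1.1}{Tuples and braids} Let $\Sigma$ be the sphere with $n$ holes and let
$$\Pi:=\pi_1(\Sigma)=\langle a_1,\dots,a_n\mid a_1\cdots a_n=1\rangle .$$
We identify a representation $\rho$ of $\Pi$ with the tuple $(\rho(a_i))$, and often write $g$ for $\rho(g)$. The braid group $B:=B_n$ acts on $\Pi$ through homeomorphisms of $\Sigma$, and on representations by $\beta\rho:=\rho\circ\beta^{-1}$. On tuples, this action is generated by the moves $(g,h)\mapsto(h,h^{-1}gh)$ on adjacent entries.

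Let $N\subset\Pi$ be the normal closure of the elements $c_i:=a_{2i-1}a_{2i}$ $(1\le i\le b)$. Then $\Pi/N$ is free of rank $b$, and is the group of the exterior of a trivial tangle. We call the subgroups $\beta N$ {\em tangles}. The exterior of the plat closure of $\beta$ is the union along $\Sigma$ of two handlebodies, with groups $\Pi/N$ and $\Pi/\beta N$.

Let $A$ be a local ring and let $x\in A$. {\em We always assume that $2$, $x$ and $x-2$ are units.} An {\em $x$-tuple} is a representation $\Pi\to\SL(A)$ with $\tr a_i=x$ for all $i$, whose reduction is absolutely irreducible and has no central entry.

The non-central matrices of trace $x$ form a smooth surface $C$, and these surfaces form a smooth family as $x$ varies. The product map $C^n\to\SL$ is smooth at an $x$-tuple, because the cokernel of its differential is dual to the centralizer of the tuple in ${\rm sl}_2$, which is zero. So over an algebraically closed field the $x$-tuples form a smooth variety $Y=Y_x$ of dimension $2n-3$. Its tangent space at $\rho$, modulo conjugation, is
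$$\cT_\rho={\rm Im}\bigl(H^1(\Sigma,\partial\Sigma;{\rm Ad}\rho)\to H^1(\Sigma;{\rm Ad}\rho)\bigr).$$
By Poincar\'e duality, this is a symplectic space of dimension $2d-2$.

\subs{1.2}{The orthogonal module} For an $x$-tuple $\rho$ over $A$, set $\cH_\rho:=H^1(\Sigma;\rho)$, with coefficients in $A^2$. Each $a_i-1$ is invertible, its determinant being $2-x$. Hence $\cH_\rho$ is the module of cocycles vanishing at $a_1$. It is free of rank $2d$ and commutes with base change. Since $\partial\Sigma$ is acyclic, the cup product and $\omega$ give a perfect symmetric form on $\cH_\rho$. Braids induce isometries $\cH_\rho\to\cH_{\beta\rho}$.

By a {\em Lagrangian} we mean an isotropic direct summand of rank $d$. If $\rho$ kills a tangle, then the cohomology of the corresponding handlebody is a Lagrangian. For the tangle $N$, this Lagrangian $W$ fits into an exact sequence
$$0\to W\to\cH_\rho\to\Bigl\{(v_i)\in(A^2)^b\ \Big|\ \sum v_i=0\Bigr\}\to0,\qquad z\mapsto(z(c_i))_i. \leqno(1.2.1)$$
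Suppose that $\rho$ kills both $N$ and $\beta N$, with Lagrangians $W_1$ and $W_2$. By duality, the first homology of $\Sigma$ is $\cH_\rho$ and those of the handlebodies are $\cH_\rho/W_i$. The Mayer--Vietoris sequences for the exterior $E$ of the plat closure give
$$H_1(E;\rho)\simeq\cH_\rho/(W_1+W_2),\qquad H^1(E;\rho)\simeq W_1\cap W_2. \leqno(1.2.2)$$

\begin{stm}{Lemma 1.2.3}
If $A$ is a field, then $\dim(W_1\cap W_2)$ is even.
\end{stm}
\begin{pf} We may assume that $A$ is algebraically closed. The space $\cH_\rho$ is the quotient of the cocycles $(A^2)^{n-1}$ by the coboundaries $A^2$, so it has a standard volume form ${\rm vol}$. Braids preserve this form. Indeed, an automorphism of the free group $\Pi$ acts as the identity on coboundaries, and with determinant $1$ on cocycles, as one checks on Nielsen generators.

For a Lagrangian $W$, choose a basis $e_i$ and vectors $f_i$ with $\langle e_i,f_j\rangle=\delta_{ij}$. The number $o(W):={\rm vol}(e_1,\dots,e_d,f_1,\dots,f_d)$ is independent of these choices. Two Lagrangians have the same $o$ exactly when they lie in one orbit of the special orthogonal group. This means that their intersection has dimension congruent to $d$, hence to $0$, modulo $2$.

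The Lagrangian of $N$ thus defines a nowhere vanishing regular function $o$ on the set of irreducible tuples in $C^b$. The reducible tuples have dimension at most $b+1$, so $o$ extends to a unit on $C^b$. As $C$ is homogeneous under $\SL$, such a unit is constant. Finally, $W_2$ is the image under $\beta$ of the Lagrangian of $N$ at $\beta^{-1}\rho$. Hence $o(W_2)=o(W_1)$.
\end{pf}

It follows that, over a field, some Lagrangian is transverse to both $W_1$ and $W_2$. To see this, put $I:=W_1\cap W_2$ and write $\cH_\rho=(I\oplus I^*)\perp(W_1'\oplus W_2')$ with $W_i=I\oplus W_i'$. Take the sum of $I^*$ and the graph of an invertible alternating map $W_1'\to W_2'$.

\subs{1.3}{The equations} Fix an $\overline{x}$-tuple $\xi$ over $k$ which kills $N$. Put $x:=x_0+T\in\Lambda$, where $x_0$ is the Teichm\"uller lift of $\overline{x}$. Let $S$ be the universal ring for deformations of $\xi$ to $x$-tuples. By 1.1, it is a power series ring over $\Lambda$ in $2d-2$ variables. The deformations killing $N$ are classified by a quotient which is a power series ring over $\Lambda$ in $2b-3=d-1$ variables. This quotient is therefore defined by elements $F_1,\dots,F_{d-1}$ which are part of a coordinate system of $S$ over $\Lambda$. Lift the Lagrangian of $N$ from the quotient to a Lagrangian $W_1$ over $S$.

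The profinite completion $\widehat{B}$ acts on tuples with values in any profinite group, for example $\SL(A)$ and $A^2\rtimes\SL(A)$ with $A$ complete Noetherian local with finite residue field. So it acts on $x$-tuples and on their cohomology. Let $\Omega_\xi\subset\widehat{B}$ be the open and closed set of those $\beta$ for which $\beta^{-1}\xi$ kills $N$.

For $\beta\in\Omega_\xi$, let $\rho_0$ be the universal deformation of $\beta^{-1}\xi$ to an $x$-tuple killing $N$. It is defined over
$$S_0=\cO[[w_1,\dots,w_d]],\qquad w_1=T.$$
Applying $\beta$ to $\rho_0$ and its Lagrangian, we obtain a deformation $\beta\rho_0$ of $\xi$ with a Lagrangian $W_2$. Let $\cE$ be the universal ring for deformations of the pair $(\xi,\overline{W}_2)$, where the bar denotes reduction. We have a classifying map
$$\cE\longrightarrow S_0. \leqno(1.3.1)$$

Lemma 1.2.3 applies to $\overline{W}_1$ and $\overline{W}_2$, since $\widehat{B}$ acts on the residual data through a finite quotient. So we may fix a Lagrangian $W'$ over $S$ which is residually transverse to both. Deformations of $\overline{W}_2$ are then graphs of alternating maps $M:W_1\to W'$. Thus $\cE$ is the completion of the polynomial ring over $S$ in the entries of an alternating $d\times d$ matrix $M$. Let $P\in\cE$ be the Pfaffian of $M$. We use the letters $F_i$, $M$ and $P$ also for the images in $S_0$.

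\begin{stm}{Proposition 1.3.2}
Let $\beta\in B\cap\Omega_\xi$ have a knot $K$ as its plat closure, and let $\orho$ be the representation of $G_K$ given by $\xi$. Then
$$\bR\simeq S_0/(F_1,\dots,F_{d-1}),\qquad H_1(\brho)\simeq{\rm Coker}(M:\bR^d\to\bR^d),$$
and we may take $L_K(\brho)=P^2$.
\end{stm}
\begin{pf} In $G_K$, each $a_i$ is conjugate to $\mu^{\pm1}$. So the deformations of $\orho$ are exactly the deformations of $\xi$ which have equal traces and kill both tangles. The rest follows from (1.2.2).
\end{pf}

The data $\beta^{-1}\xi$ and $\overline{W}_2$ are locally constant in $\beta\in\Omega_\xi$. The power series $F_i,P\in S_0$ depend continuously on $\beta$ in the $\fm_{S_0}$-adic topology.

\sect{2. Twist flows}

In this section, we interpolate Dehn twists by algebraic flows. We show that these flows are infinitesimally transitive on pairs consisting of a tuple and a Lagrangian. In 2.2 and 2.3, the variety $Y=Y_x$ is taken over an algebraically closed field.

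\subs{2.1}{Definition} A {\em curve} is an element $c=\gamma(a_1\cdots a_j)$, given together with $\gamma\in B$ and $2\le j\le n-2$. Every non-peripheral essential simple closed curve in $\Sigma$ arises in this way. We call $c$ an {\em arc} if $j=2$. We make the following definitions for $\gamma=1$, and transport them by $\gamma$.

The entries $a_1,\dots,a_j$ form the {\em inside} of $c$, and the others form the {\em outside}. The Dehn twist $D_c$ is the pure braid which conjugates the inside by $c$. A tuple together with a cocycle $z$ is a homomorphism to the affine group,
$$g\longmapsto\hat g=\begin{pmatrix}g&z(g)\\0&1\end{pmatrix}.$$
Set $c_0:=(c-c^{-1})/2$, $\hat c_0:=(\hat c-\hat c^{-1})/2$ and $\Delta:=(\tr c)^2/4-1$. When $1-\tau^2\Delta$ is a unit, the matrix
$$\theta(\tau):=(1+\tau\hat c_0)(1-\tau\hat c_0)^{-1}$$
lies in $A^2\rtimes\SL(A)$ and commutes with $\hat c$. The {\em flow} $\Phi_c^\tau$ conjugates the inside by $\theta(\tau)$. It is linear in $z$ and commutes with overall conjugation. So it acts on tuples, and gives isomorphisms $\cH_\rho\to\cH_{\Phi_c^\tau\rho}$. Let $X_c$ be its derivative at $\tau=0$.

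\begin{stm}{Lemma 2.1.1}
The traces of arcs determine a point of $Y$ up to conjugacy. The vectors $X_c$, for arcs $c$, span $\cT_\rho$ for every $\rho\in Y$.
\end{stm}
\begin{pf} For $i<j<l$, the elements $a_ia_j$ and $a_ia_ja_la_j^{-1}$ are arcs, and
$$\tr(a_ia_ja_la_j^{-1})=x\,\tr(a_ia_ja_l)-\tr(a_ia_j)\tr(a_ja_l)+x^2-\tr(a_ia_l).$$
When $2$ is invertible, every trace is a polynomial in the traces of increasing products of at most three generators. As $x$ is invertible, every trace is a polynomial in the traces of arcs. Traces determine an irreducible representation and its first order deformations ([Ca]). This proves the first assertion, and shows that the differentials $d\,\tr c$ span $\cT_\rho^*$.

Up to sign, $X_c$ is Poincar\'e dual to the cycle $c\otimes2c_0$ (cf.\ [Go]). Its pairing with a cocycle $\zeta$ is $\pm2\tr(c_0\zeta(c))=\pm2(d\,\tr c)(\zeta)$. Hence the $X_c$ span $\cT_\rho$.
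\end{pf}

\subs{2.2}{Invariant subvarieties} We shall use the following formula twice. In a basis in which $c$ is diagonal, conjugate $g$ by ${\rm diag}(\sigma,\sigma^{-1})$. Then $\tr(gh)$ becomes
$$g_{11}h_{11}+g_{22}h_{22}+\sigma^2g_{12}h_{21}+\sigma^{-2}g_{21}h_{12}. \leqno(2.2.1)$$

\begin{stm}{Proposition 2.2.2}
The variety $Y$ is irreducible. If the conjugacy class of $\rho\in Y$ has an infinite $B$-orbit, then the conjugates of the tuples $\beta\rho$ are Zariski dense in $Y$.
\end{stm}
\begin{pf} Let $Z\subset Y$ be an irreducible closed subset which is invariant under conjugation and under a subgroup of finite index in $B$. Suppose that $Z$ is not a single conjugacy class. Call an arc {\em moving} if its trace is non-constant on $Z$. By Lemma 2.1.1, some arc is moving. If $c$ is moving, then at the generic point of $Z$ the powers of any $c^m$ $(m\ge1)$ are Zariski dense in the centralizer of $c$. Hence $Z$ is invariant under $\Phi_c^\tau$.

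Suppose that $c=a_1a_2$ is moving and that $a_2a_3$ is not. At the generic point of $Z$, write $c={\rm diag}(\lambda,\lambda^{-1})$. Since $\tr c\neq2,x^2-2$, the matrices $a_1,a_2$ have no common eigenvector. So both off-diagonal entries of $a_2$ are non-zero. By (2.2.1), $a_3={\rm diag}(m,m^{-1})$, and $m\neq m^{-1}$ because $a_3$ is not central. The equations $\tr a_2=\tr(ca_2^{-1})=x$ show that the diagonal entries of $a_2$ are $x\lambda/(1+\lambda)$ and $x/(1+\lambda)$. Thus
$$\tr(a_2a_3)=x\,\frac{m\lambda+m^{-1}}{1+\lambda},$$
which is non-constant. This is a contradiction.

Join two arcs if they form a braid translate of the pair $(a_1a_2,a_2a_3)$, up to conjugacy. This relation is symmetric, since the half twist on three strands exchanges the two arcs. The resulting graph is connected. Indeed, every standard generator of $B$ except the second fixes $a_1a_2$, and the second sends it to a neighbour of $a_2a_3$. By the previous paragraph, all arcs are moving.

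All the $X_c$ are therefore tangent to $Z$. By Lemma 2.1.1, $Z$ is a component of $Y$. It meets the open set where $\tr(a_1a_2)\neq\pm2,x^2-2$. That set is irreducible. It maps onto an open subset of $C^{n-2}$ by forgetting $a_1,a_2$, and the computation above shows that this is a torsor under the centralizer of $a_1a_2$ in ${\rm PGL}_2$. So there is only one possible $Z$. Apply this to the components of $Y$, and then to the components of the orbit closure.
\end{pf}

No curve has constant trace on $Y$. To see this we may assume $j\le b$, and use tuples beginning with $g_1,\dots,g_j,g_j^{-1},\dots,g_1^{-1}$. So at the generic point of $Y$ the powers of $D_c$ are Zariski dense in the flow. It follows that $\Phi_c^\tau$ is an isometry on $\cH$ at every point. Hence the flows act on the bundle $G\to Y$ of Lagrangians in $\cH$, and we regard $X_c$ as a vector field on $G$.

\subs{2.3}{Transitivity on Lagrangians} Let $\rho$ be an $x$-tuple over a local ring, and suppose that $\rho(c)=1$. Then $\hat c$ is the translation by $z(c)$. The twist $D_c$ and the flow fix $\rho$, and they act on $\cH_\rho$ as $1+N_c$ and $1+2\tau N_c$. Here $N_cz$ is the cocycle which is the coboundary of $\pm z(c)$ inside $c$ and zero outside. By Poincar\'e duality,
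$$\langle N_cz,z'\rangle=\pm\omega(z(c),z'(c)),\qquad N_c^2=0. \leqno(2.3.1)$$

For a Lagrangian $W$, let $\mathfrak{n}(W)$ be the module of skew endomorphisms of $\cH_\rho$ which kill $W$. It is identified with the module of alternating forms on $\cH_\rho/W$. The product of any two of its elements is zero.

\begin{stm}{Lemma 2.3.2}
Suppose that $\rho$ kills $N$, with Lagrangian $W$, and let $A_0$ be a subring of $A$. Assume that for all $i\neq j$ the group generated by the $\rho(a_{2l})$ with $l\neq i,j$ spans ${\rm M}_2(A)$ over $A_0$. Then the $N_c$, for curves $c\in N$, span $\mathfrak{n}(W)$ over $A_0$.
\end{stm}
\begin{pf} Join the disks bounded by $c_i$ and $c_j$ by a band $\gamma$. The boundary of the union is a curve $c=c_i\gamma c_j\gamma^{-1}\in N$. By pushing the second disk around loops, we can give $\rho(\gamma)$ any value in the group of the statement. In the coordinates of (1.2.1), we have $z(c)=v_i+\rho(\gamma)v_j$. Subtracting the forms (2.3.1) of $c_i$ and $c_j$ from that of $c$ leaves
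$$\omega(v_i,\rho(\gamma)v_j')+\omega(\rho(\gamma)v_j,v_i').$$
By the assumption, these span all the alternating forms which pair the $i$-th factor with the $j$-th. Since $\sum v_i=0$ and $2$ is invertible, they also give the multiples of $\omega(v_i,v_i')$.
\end{pf}

We need one acyclic example. Take $g,h\in\SL$ of trace $x$. If $x^2\neq3$, let $\tr(gh)=1$. This is an irreducible representation of the trefoil group with $(gh)^3=-1$. If $x^2=3$, let $\tr(gh)=0$. This is an irreducible representation of the group of the $(2,4)$-torus link with $(gh)^2=-1$. In both cases a central element acts as $-1$, so the cohomology vanishes. We call this the {\em basic example}.

Recall that a bridge presentation can be {\em perturbed} at a point of the bridge sphere, by adding a small maximum and a small minimum to the link. This replaces an entry $g$ of the tuple by $g,g^{-1},g$. In each of the two tangles, it duplicates the generator belonging to the strand through that point.

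\begin{stm}{Proposition 2.3.3}
There are finitely many curves, and a non-empty open set $Y'\subset Y$, such that their fields $X_c$ span the tangent space of $G$, modulo conjugation, at every point over $Y'$.
\end{stm}
\begin{pf} Start with a $2$-bridge presentation of the basic example. Choose two points of the bridge sphere which lie on different strands in both tangles. Perturb at least twice at each, so as to reach $b$ bridges. We obtain $\rho\in Y$ killing two tangles, whose Lagrangians $W_1,W_2$ are transverse by (1.2.2). By Burnside's theorem, Lemma 2.3.2 applies to both tangles, with $A_0$ the ground field.

Let $\mathfrak{g}$ be the span of all the $N_c$ with $\rho(c)=1$. It is invariant under conjugation by $1\pm N_c$, since $D_c$ permutes these curves. We have
$${\rm Ad}(1+N_c)-{\rm Ad}(1-N_c)=2\,{\rm ad}(N_c),$$
so $\mathfrak{g}$ is a Lie algebra. It contains $\mathfrak{n}(W_1)$ and $\mathfrak{n}(W_2)$. These are the sums of the root spaces for $\pm(\epsilon_i+\epsilon_j)$, and they generate $\mathfrak{so}(\cH_\rho)$. Hence the $X_c$ with $\rho(c)=1$ span the tangent space of the fiber of $G$ over $\rho$ at each of its points. Arcs supply the directions in the base, by Lemma 2.1.1. Finitely many of these curves suffice. The spanning condition is open, and $G\to Y$ is proper.
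\end{pf}

\subs{2.4}{Orbits of deformations} Let $A$ be the ring of integers of a local field, and let $\rho$ be the $x$-tuple given by a local $\cO$-algebra homomorphism $S\to A$. We call $\rho$ {\em mobile} in either of the following cases.

\medskip
(a) $A$ has characteristic $p$, and $S\to A$ does not factor through $k$.

(b) $A$ has characteristic $0$, and the image of $\xi$ has more than $120$ elements.
\medskip

In case (b) we use the following theorem. It belongs to Tykhyy's conjecture, whose proof was completed by Bronstein and Maret after the work of Lam, Landesman and Litt.

\begin{stm}{Theorem 2.4.1 {\rm([BM], [LLL])}}
On a sphere with at least seven punctures, a representation to $\SL(\mathbb{C})$ with Zariski dense image and non-central peripheral monodromies has an infinite mapping class group orbit in the character variety.
\end{stm}

\begin{stm}{Lemma 2.4.2}
The conjugacy class of a mobile tuple has an infinite $B$-orbit.
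\end{stm}
\begin{pf} In case (b), the image is irreducible. It does not normalize a torus, since the elements of the normalizer outside the torus have trace $0\neq x$. It has more than $120$ elements, so it is Zariski dense. Embed $A$ in $\mathbb{C}$ and apply Theorem 2.4.1.

In case (a), suppose that the orbit is finite. Let $c$ be a curve whose trace is transcendental over $\mathbb{F}_p$. For $g$ inside and $h$ outside $c$, the expression (2.2.1) takes finitely many values on an infinite set of $\sigma$. Hence $g_{12}h_{21}=g_{21}h_{12}=0$. Since $\rho$ is irreducible, we conclude:
$$\mbox{one side of $c$ is diagonal in an eigenbasis of $c$.} \leqno(*)$$
The entries on that side are all equal to $g^{\pm1}$, for a single $g$. If $x$ is algebraic over $\mathbb{F}_p$, this forces $\tr c$ to be algebraic. So in that case all arcs have algebraic traces, which then equal their residues. By the proof of Lemma 2.1.1 the same holds for all traces, contrary to (a).

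Now let $x$ be transcendental. We claim that some tuple in the orbit has five equal entries. This is clear if, for some tuple in the orbit, the outside of an arc is diagonal. Otherwise, $(*)$ shows that $\tr(a_ia_j)$ is algebraic whenever $a_i\neq a_j$. For four distinct entries, consider the Gram determinant of the matrices $a_i-x/2\in{\rm sl}_2$ under the trace form. It is a polynomial in $x^2$ with algebraic coefficients and leading term $-x^8$. But it vanishes, as $\dim{\rm sl}_2=3$. So there are at most three distinct entries, and the claim follows from $n\geq14$.

Let $g$ occur five times. Move the entries commuting with $g$ to the front, and put five copies of $g$ last among them. At least two entries remain, because the tuple is irreducible and has product $1$. Let $h$ be the first of these. For $1\le j\le4$, both sides of the curve $g^jh$ are non-commutative. By $(*)$, the traces $s_j:=\tr(g^jh)$ are algebraic. They satisfy $s_{j+1}=xs_j-s_{j-1}$ with $s_0=x$. From $s_2=x(s_1-1)$ we get $s_1=1$, and then $s_4=-x$. This is a contradiction.
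\end{pf}

\begin{stm}{Theorem 2.4.3}
Let $\rho$ be mobile. Consider the curves $c$ for which $\rho(c)$ is semisimple of infinite order. Their fields $X_c$ span the tangent space of $G$, modulo conjugation, at every point over $\rho$.
\end{stm}
\begin{pf} Only finitely many roots of unity occur as eigenvalues of elements of $\SL(A)$. Take the curves of Proposition 2.3.3, and remove from $Y'$ the locus where one of them has such an eigenvalue. A non-empty open set remains. By Proposition 2.2.2 and Lemma 2.4.2, it contains a conjugate of some $\beta\rho$. Translate the curves by $\beta^{-1}$.
\end{pf}

\sect{3. Mazur's problems for random knots}

In this section, we prove Theorem A. We fix $\xi$ as in 1.3. Let $f$ be either $T$ or $P$. For $\beta\in\Omega_\xi$, let
$${\bf F}_\beta:=(F_1,\dots,F_{d-1},f)\in S_0^d,$$
and let $J_\beta$ be its Jacobian determinant with respect to $w_1,\dots,w_d$. We shall show that both $(p,{\bf F}_\beta)$ and $(J_\beta,{\bf F}_\beta)$ have finite colength in $S_0$ for almost all $\beta$, with respect to the Haar measure of $\widehat{B}$.

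\subs{3.1}{$p$-adic powers of twists} Put $e:=|\SL(k)|$, which is divisible by $2p$.

\begin{stm}{Lemma 3.1.1}
Let $\rho$ be a deformation of $\xi$ over a complete Noetherian local ring $A$, and let $c$ be a curve. There are $u\in\fm_A$ and $h(s)\in A$ $(s\in\Z_p)$, given by universal formulas in $\tr\rho(c)$, such that $D_c^{es}$ acts on $\rho$ and $\cH_\rho$ as $\Phi_c^{uh(s)}$. We have $h(s)\to0$ as $s\to0$.

Suppose that $A$ is a domain of characteristic $p$. If $\rho(c)$ has infinite order, then $u\neq0$. If $u\neq0$, then $h$ is injective.
\end{stm}

For $s\in\widehat{\Z}$, the action of $D_c^{es}\in\widehat{B}$ depends only on the image of $s$ in $\Z_p$, and we use the same letter for both.

\medskip
\begin{pf} Write $c^e-c^{-e}=U\cdot(c-c^{-1})$, where $U$ is the usual polynomial in $\tr c$. Set $u:=2U/(\tr c^e+2)$. If $\Delta=0$ in a domain, then $u=\pm e/2$. Together with $\xi(c)^e=1$, this shows that $u\in\fm_A$. We have
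$$\hat c^{\,e}=\theta(u),\qquad\theta(\tau)\theta(\tau')=\theta\Bigl(\frac{\tau+\tau'}{1+\Delta\tau\tau'}\Bigr).$$
These identities may be checked for generic $\hat c$, which is diagonalizable. Hence $\hat c^{\,es}=\theta([s](u))$, where $[s]$ is multiplication by $s$ in the formal group on the right. Write $[s](u)=uh(s)$ with $h(s)\in\Z_p[\Delta][[u]]$. The coefficients of $h(s)$ are continuous in $s$ and vanish at $s=0$.

In characteristic $p$ we have $[p](u)=\Delta^{(p-1)/2}u^p$. In a domain of characteristic $p$, $u\neq0$ implies $\Delta\neq0$, so $u$ is not a torsion point of the formal group. This gives the last assertions.
\end{pf}

\begin{stm}{Lemma 3.1.2}
Let $\mathcal{B}\subset\widehat{B}$ be a Borel set. Suppose that for each $\beta\in\mathcal{B}$ there are curves $c^{1},\dots,c^{r}$ such that
$$\beta_s:=D_{c^r}^{es_r}\cdots D_{c^1}^{es_1}\beta\notin\mathcal{B}$$
for almost all $s$ in a neighbourhood of $0$ in $\widehat{\Z}^r$. Then $\mathcal{B}$ is a null set.
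\end{stm}
\begin{pf} There are countably many choices of the curves and of a neighbourhood $(m\widehat{\Z})^r$. So we may assume that one choice works for all $\beta\in\mathcal{B}$. Let $E_i$ be the operator which averages a function over left translation by the compact group $D_{c^i}^{em\widehat{\Z}}$. The hypothesis says that $E_1\cdots E_r1_{\mathcal{B}}$ vanishes on $\mathcal{B}$. But $E_i$ is a conditional expectation. For $\varphi\geq0$, the function $E_i\varphi$ is therefore positive almost everywhere on $\{\varphi>0\}$. So $E_1\cdots E_r1_{\mathcal{B}}$ is positive almost everywhere on $\mathcal{B}$.
\end{pf}

\subs{3.2}{The special fiber}

\begin{stm}{Proposition 3.2.1}
For almost all $\beta\in\Omega_\xi$, the ring $S_0/(p,{\bf F}_\beta)$ has finite length.
\end{stm}
\begin{pf} We verify the hypothesis of Lemma 3.1.2 for the set of $\beta$ where the assertion fails. Fix such a $\beta$, and work modulo $p$.

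{\em Step 1: a family with free parameters.} Given curves $c^1,\dots,c^r$, put
$$A:=k[[w_1,\dots,w_d,t_1,\dots,t_r]].$$
Starting from the pair $(\beta\rho_0,W_2)$, apply the flows $\Phi_{c^i}^{u_it_i}$ for $i=1,\dots,r$ in turn. Here $u_i$, and below $h_i(s)$, are the quantities of Lemma 3.1.1 for $c^i$ and the tuple reached after $i-1$ steps. They lie in $k[[w,t_1,\dots,t_{i-1}]]$. The final pair is classified by a map $\psi:\cE/p\to A$. Let ${\bf F}$ be the image of $(F_1,\dots,F_{d-1},f)$. By Lemma 3.1.1,
$$S_0/(p,{\bf F}_{\beta_s})\simeq A/({\bf F},g_1,\dots,g_r),\qquad g_i:=t_i-h_i(s_i). \leqno(3.2.2)$$

Let $Z$ be the closed set $V({\bf F},t_1,\dots,t_r)$ with the closed point removed. A closed point of $Z$ is a prime whose quotient has dimension one. Normalizing this quotient gives a mobile tuple. Along $t=0$, the derivative of $\psi$ in $t_i$ is $u_iX_{c^i}$, and the derivative in $w_1$ has a non-zero $T$-component. By Theorem 2.4.3 and Lemma 3.1.1, suitable curves make the Jacobian matrix of $\psi$ have rank $\dim(\cE/p)$ at the given point. Since $Z$ is Noetherian, one finite list of curves achieves this at every point of $Z$. We fix such a list.

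{\em Step 2: the components of $V({\bf F})$.} Let $\fq$ be the generic point of a component of $V({\bf F})$ which meets $Z$, and let $\fp:=\psi^{-1}(\fq)$. The Jacobian matrix has full rank at $\fq$. The elements $F_1,\dots,F_{d-1},f$ form a regular sequence in $\cE/p$, so ${\rm ht}\,\fp\geq d$. By the Jacobian criterion for power series rings over a perfect field, a regular system of parameters at $\fp$ has independent differentials modulo $\fp$. Its image therefore has independent differentials modulo $\fq$. Hence ${\rm ht}\,\fq\geq d$, and the component has dimension at most $r$.

Let $V(I)$ be the union of the other components. It meets $t=0$ at most in the closed point, so $\fm_A^j\subset I+(t_1,\dots,t_r)$ for some $j$. Restrict $s$ to a neighbourhood of $0$ on which all $h_i(s_i)$ lie in $\fm_A^{j+1}$. By Nakayama's lemma,
$$\fm_A^j\subset I+(g_1,\dots,g_r). \leqno(3.2.3)$$

{\em Step 3: cutting down.} Put $V_i:=V({\bf F},g_1,\dots,g_i)$. We show by induction that, if each $s_i$ avoids a finite subset of $\Z_p$ depending on $s_1,\dots,s_{i-1}$, then every component of $V_i$ not contained in $V(I)$ has dimension at most $r-i$. The case $i=0$ is Step 2. For the induction, it is enough to arrange that $g_i$ vanishes identically on no component $V'$ of $V_{i-1}$.

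If $u_i\neq0$ on $V'$, then Lemma 3.1.1 shows that $g_i$ vanishes on $V'$ for at most one $s_i\in\Z_p$. Suppose that $u_i=0$ on $V'$. Then $V'$ is a component of $V({\bf F},g_1,\dots,g_{i-1},u_i)$. The variable $t_i$ does not occur in $g_1,\dots,g_{i-1}$ or $u_i$, and it enters ${\bf F}$ only through $u_it_i$. So this ideal, and each of its minimal primes, is generated by series not involving $t_i$. Such a prime cannot contain $t_i-h_i(s_i)$. This completes the induction.

By the case $i=r$ and (3.2.3), the ring (3.2.2) has finite length for almost all small $s$.
\end{pf}

\subs{3.3}{The generic fiber}

\begin{stm}{Proposition 3.3.1}
Suppose that the image of $\xi$ has more than $120$ elements. For almost all $\beta\in\Omega_\xi$, the ring $S_0/(J_\beta,{\bf F}_\beta)$ has finite length.
\end{stm}
\begin{pf} By Proposition 3.2.1 and Lemma 3.1.2, it suffices to treat $\beta$ such that $\fm_{S_0}^j\subset(p,{\bf F}_\beta)$ for some $j$, and to find curves for which almost all $\beta_s$ with $s$ small have the required property.

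By Nakayama's lemma, the same inclusion holds for all braids $\beta'$ near $\beta$. So $S_0/({\bf F}_{\beta'})$ is finite over $\cO$, and the zeroes of ${\bf F}_{\beta'}$ in the open unit polydisk satisfy $|w_i|^j\le|p|$. On this smaller polydisk, ${\bf F}_{\beta'}$ tends uniformly to ${\bf F}_\beta$ as $\beta'\to\beta$. Hence its zeroes approach the finitely many zeroes $y$ of ${\bf F}_\beta$. We have to show that, for almost all small $s$, the series ${\bf F}_{\beta_s}$ and $J_{\beta_s}$ have no common zero near any $y$.

The tuple at each $y$ is mobile. Take a list of curves which contains, for every $y$, a spanning set as in Theorem 2.4.3. Near $(y,0)$ we have $\hat c^{\,es}=\exp(s\log\hat c^{\,e})$. So the maps (1.3.1) for $\beta_s$ form an analytic map $\Psi$ in the variables $(w,s)$, defined over a finite extension $Q$ of $\mathbb{Q}_p$. If $c$ is semisimple of infinite order at $y$, then $\log\hat c^{\,e}$ is a non-zero multiple of $\hat c_0$. Therefore $\Psi$ is a submersion at $(y,0)$.

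The equations $F_1=\dots=F_{d-1}=f=0$ define a reduced germ in the target of $\Psi$. Indeed, the $F_i$ and $T$ are coordinates, and the generic Pfaffian is a squarefree polynomial in other coordinates. Hence the quotient
$$A:=Q\{w-y,s\}/({\bf F}_{\beta_s})$$
of the ring of convergent power series is reduced. It is finite over $Q\{s\}$, since $y$ is an isolated zero. It is flat over $Q\{s\}$, since it is a complete intersection. In characteristic $0$, such an algebra is generically \'etale. So $A/(J_{\beta_s})$ is annihilated by a non-zero element of $Q\{s\}$. The zeroes of this element form a null set in a neighbourhood of $0$ in $\Z_p^r$.
\end{pf}

\subs{3.4}{Proof of Theorem A} There are finitely many tuples $\xi$ over $k$, and two choices of $f$. The conditions in Propositions 3.2.1 and 3.3.1 are open in $\beta$, by Nakayama's lemma. So the set of $\beta\in\widehat{B}$ at which one of them fails is a closed null set.

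The random walk equidistributes in every finite quotient of $B$. Its law therefore converges weakly to the Haar measure of $\widehat{B}$, and the probability of a closed null set tends to $0$. Whether the plat closure is a knot depends only on the permutation of the braid, and this event has positive limiting probability. So we may assume that $\beta$ satisfies all the conditions. Every admissible $\orho$ comes from some $\xi$ with $\beta\in\Omega_\xi$. Write $R:=\bR$, and use Proposition 1.3.2.

(1) The ring $S_0$ is regular of dimension $d+1$, and $R/(p,T)$ has finite length. So $F_1,\dots,F_{d-1},p,T$ is a regular sequence. Hence $R$ is a complete intersection, finite and flat over $\Lambda$.

(2) If $P$ is a unit, then $H_1(\brho)=0$. Otherwise $p,P$ is a regular sequence in $R$, since $R/(p,P)$ has finite length. The module ${\rm Coker}(M)$ is annihilated by $P$. So it is torsion over $R$ and finite over $\cO$. The matrix $M$ is injective modulo $p$, so its cokernel has no $p$-torsion.

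(3) By Proposition 3.3.1, the algebras $(R/T)[1/p]$ and $(R/P)[1/p]$ are \'etale over $\cO[1/p]$. The first shows that the discriminant of $R$ over $\Lambda$ is non-zero, so $R$ is reduced. Let $\fp$ be a height one prime containing $L_K(\brho)=P^2$. It does not contain $p$, by the proof of (2). So $R_\fp/(P)$ is a field, and $R_\fp$ is a discrete valuation ring with uniformizer $P$. Over such a ring the elementary divisors of an alternating matrix occur in pairs. Hence $H_1(\brho)_\fp\simeq\kappa(\fp)^{\oplus2}$. $\;\;\Box$

\sect{4. The distribution of the $L$-functions}

In this section, we prove Theorem B. We assume $q\geq13$, fix $j$, and put $A:=\Lambda/\fm_\Lambda^j$. As before, $x=x_0+T$.

\subs{4.1}{Surjective tuples}

\begin{stm}{Lemma 4.1.1}
{\rm(1)} Let $H\subset\SL(k)$ be an absolutely irreducible subgroup generated by elements of non-zero trace. Then $H$ and the centralizer of any non-central element of $\SL(k)$ together generate $\SL(k)$.

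{\rm(2)} A subgroup of $\SL(A)$ which surjects onto $\SL(k)$ and contains an element of trace $x$ is all of $\SL(A)$.
\end{stm}
\begin{pf} (1) The group generated is irreducible and does not normalize a torus. It contains a maximal torus or a Sylow $p$-subgroup. For $q\geq13$, no proper subgroup in Dickson's list has these properties.

(2) By taking commutators, we reduce to $j=2$. The subgroup meets the kernel ${\rm sl}_2(k)\otimes\fm_A$ of reduction in ${\rm sl}_2(k)\otimes I$, for some ideal $I\subset\fm_A$. Suppose that $I\neq\fm_A$. Then the subgroup gives a splitting of $\SL(A')\to\SL(k)$, for a quotient $A'$ of length two. This quotient is $\cO/p^2$ or $k[T]/(T^2)$. In the first case there is no splitting. In the second, every splitting is conjugate to the standard one, because $H^1(\SL(k),{\rm sl}_2(k))=0$ (for both facts, see [Mn]). Then all traces lie in $k$, whereas $x$ does not.
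\end{pf}

We use the theorem of Conway and Parker in the following form. Let $\mathcal{C}$ be a union of conjugacy classes which generates a finite group $\Gamma$. Let $U$ be the group with generators $[g]$ $(g\in\mathcal{C})$ and relations $[g][h][g]^{-1}=[ghg^{-1}]$.

\begin{stm}{Theorem 4.1.2 {\rm([FV], [Wo])}}
Consider tuples in $\mathcal{C}^n$ which generate $\Gamma$ and have sufficiently many entries in each class of $\mathcal{C}$. Two such tuples lie in the same braid orbit if the products $[g_1]\cdots[g_n]\in U$ agree.
\end{stm}

We take $\Gamma=\SL(A)$, and for $\mathcal{C}$ the union of a conjugacy class of trace $x$ and its inverse. The element $[g][g^{-1}]$ is central in $U$, and hence independent of $g\in\mathcal{C}$. So, for large $b$, all surjective tuples in $\mathcal{C}^n$ which kill $N$ lie in one braid orbit.

\begin{stm}{Proposition 4.1.3}
Let $b$ be sufficiently large in terms of $A$. Let $\rho\in\mathcal{C}^n$ be a surjective $x$-tuple which kills $N$, with Lagrangian $W_1$ and reduction $\xi$. The pure braids which fix $\rho$ and act trivially on $\cT_\xi$ are transitive on the Lagrangians $W\subset\cH_\rho$ with $\dim(\overline{W}\cap\overline{W}_1)$ even.
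\end{stm}
\begin{pf} The basic example for $\overline{x}$ lifts to an acyclic representation over $A$ with meridian trace $x$. Its meridians may be taken in $\mathcal{C}$. Indeed, if $\overline{x}\neq-2$ there is only one class of trace $x$. If $\overline{x}=-2$ the example is a knot, and we conjugate it in ${\rm GL}_2(A)$.

Let $g$ be the image of a meridian. Form the connected sum, along this meridian, of all conjugates of the example by the centralizer of $g$. The result is acyclic, by the Mayer--Vietoris sequence. Its residual image is normalized by the centralizer of $\overline{g}$. By Lemma 4.1.1 (1) that image is normal in $\SL(k)$, and hence equal to it. By Lemma 4.1.1 (2) the representation is surjective.

Perturb a bridge presentation of this link at least twice at every point, so as to reach $b$ bridges. Since $\SL(A)$ spans ${\rm M}_2(A)$ over $\Z$, Lemma 2.3.2 applies to both tangles with $A_0$ the prime ring. By Theorem 4.1.2, a braid carries this tuple to $\rho$. Thus the image of the pure stabilizer of $\rho$ in the orthogonal group of $\cH_\rho$ contains $1+\mathfrak{n}(W')$ and $1+\mathfrak{n}(W'')$, for two complementary Lagrangians $W',W''$.

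These groups generate the elementary orthogonal group $E$. It is perfect, it surjects onto the quasi-simple group $\Omega^+_{2d}(k)$, and the kernel is a $p$-group. It is transitive on each of the two families of Lagrangians. For the family of $W'$, this follows from the case of $k$, because $1+\mathfrak{n}(W')$ is transitive on the complements of $W'$. By Lemma 1.2.3, that family contains $W_1$ and is preserved by the stabilizer.

Let $E_0\subset E$ be the normal subgroup of elements induced by pure braids which fix $\rho$ and act trivially on $\cT_\xi$. Then $E/E_0$ is a subquotient of ${\rm Sp}_{2d-2}(k)$, whose order has $p$-part $q^{(d-1)^2}$. The order of ${\rm P}\Omega^+_{2d}(k)$ has the larger $p$-part $q^{d(d-1)}$. So $E_0$ surjects onto $\Omega^+_{2d}(k)$. Then $E/E_0$ is a perfect $p$-group, and $E_0=E$.
\end{pf}

\subs{4.2}{Proof of Theorem B} The denominator in the definition of density has a positive limit as $\ell\to\infty$. To see this, take the trefoil with a meridian of order $q+1$. This representation is admissible, and it is surjective by Lemma 4.1.1 (1). It is \'etale, since its deformations are given by $\tr(gh)=1$ with $x$ free. These conditions are locally constant on $\widehat{B}$.

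Each \'etale $\orho$ has exactly one strict equivalence class of lifts to $A$ with meridian trace $x$, and these classes all have the same size. So we may count pairs $(\beta,\rho)$, where $\rho$ is an $x$-tuple over $A$ killing $N$ and $\beta N$. When $\orho$ is surjective, so is $\rho$, by Lemma 4.1.1 (2). As $\ell\to\infty$, the braid $\beta$ becomes Haar distributed.

Fix $\rho$. The \'etale condition says that the tangent spaces of the two tangles are transverse in $\cT_\xi$. Multiply $\beta$ on the left by a braid as in Proposition 4.1.3. This preserves the Haar measure, the \'etale condition and the condition of being a knot. Hence, for large $b$, the Lagrangian $W_2$ is uniformly distributed in the family of $W_1$. By (1.2.2), the module $H_1(\brho)\otimes A$ is $\cH_\rho/(W_1+W_2)$.

Let $s$ be even. The probability that $\dim(\overline{W}_1\cap\overline{W}_2)=s$, and the probability that a random alternating $d\times d$ matrix over $k$ has corank $s$, are respectively
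$$\frac{\genfrac{[}{]}{0pt}{}{d}{s}_q\,q^{\binom{d-s}{2}}}{q^{\binom d2}}\prod_{i=1}^{d-1}(1+q^{-i})^{-1}
\qquad\mbox{and}\qquad
\frac{\genfrac{[}{]}{0pt}{}{d}{s}_q\,q^{\binom{d-s}{2}}}{q^{\binom d2}}\prod_{i=1}^{(d-s)/2}(1-q^{1-2i}).$$
By Euler's identity, these have the same limit as $d\to\infty$. Both are $O(q^{-\binom s2})$, uniformly in $d$. Now condition on the reduction, in either model, and split off an invertible alternating block. What remains is a uniformly random alternating $s\times s$ matrix with entries in $\fm_A$. This proves the first assertion.

By Theorem A, we may assume that $p\nmid P$ and that $P$ has simple zeroes. The number $\lambda$ of distinct zeroes of $L_K(\brho)$ is then the $T$-adic order of $P$ modulo $p$. Equivalently, $H_1(\brho)/p$ has length $2\lambda$, and this condition is determined over $A$ once $j>2\lambda$. So the density of $\lambda$ is the limiting probability that the Pfaffian of a Haar random alternating matrix over $k[[T]]$ has order $\lambda$. For matrices of size $2m$, the generating function of these probabilities is the local zeta function of the Pfaffian ([Ig; Chapter 10]),
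$$\prod_{i=1}^m\frac{1-q^{1-2i}}{1-q^{1-2i}t}.$$
Let $m\to\infty$, and expand by the identity
$$\prod_{i\geq1}(1-q^{1-2i}t)^{-1}=\sum_{\lambda\geq0}(t/q)^\lambda\prod_{i=1}^\lambda(1-q^{-2i})^{-1}.$$
This gives the stated formula. $\;\;\Box$

\medskip\noindent
{\bf Example 4.2.1.} For $k=\mathbb{F}_{19}$, the $L$-function is a unit with density $0.947\ldots$. It has one double zero with density about $0.050$, and two double zeroes with density about $0.0026$. The $19$-adic $L$-function of the knot $5_2$ computed in [KMTT; Example 4.5] is of the second kind. Every number of zeroes occurs with positive density.

\begin{flushleft}
{\bf References}\\
{[BKLPR]} M. Bhargava, D. Kane, H. Lenstra, B. Poonen, E. Rains, Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves, Camb. J. Math. {\bf 3} (2015), 275--321.\\
{[BM]} S. Bronstein, A. Maret, Tykhyy's conjecture on finite mapping class group orbits, arXiv:2409.04379.\\
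{[BTTU]} L. B\'enard, R. Tange, A. T. Tran, J. Ueki, Multiplicity of non-acyclic $\SL$-representations and $L$-functions of the odd-twisted Whitehead links, arXiv:2303.15941.\\
{[Ca]} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet, Contemp. Math. {\bf 165} (1994), 213--237.\\
{[DT]} N. Dunfield, W. Thurston, Finite covers of random $3$-manifolds, Invent. Math. {\bf 166} (2006), 457--521.\\
{[EJV]} J. Ellenberg, S. Jain, A. Venkatesh, Modeling $\lambda$-invariants by $p$-adic random matrices, Comm. Pure Appl. Math. {\bf 64} (2011), 1243--1262.\\
{[FV]} M. Fried, H. V\"olklein, The inverse Galois problem and rational points on moduli spaces, Math. Ann. {\bf 290} (1991), 771--800.\\
{[GLLM]} F. Grunewald, M. Larsen, A. Lubotzky, J. Malestein, Arithmetic quotients of the mapping class group, Geom. Funct. Anal. {\bf 25} (2015), 1493--1542.\\
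{[Go]} W. Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, Invent. Math. {\bf 85} (1986), 263--302.\\
{[GT]} A. Salehi Golsefidy, N. Tamam, Closure of orbits of the pure mapping class groups in the character variety, Proc. Natl. Acad. Sci. USA {\bf 122} (2025).\\
{[GX]} W. Goldman, E. Xia, Ergodicity of mapping class group actions on ${\rm SU}(2)$-character varieties, Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, 591--608.\\
{[Ig]} J. Igusa, An introduction to the theory of local zeta functions, AMS/IP Stud. Adv. Math. {\bf 14}, 2000.\\
{[Kl]} S. Kleiman, The transversality of a general translate, Compositio Math. {\bf 28} (1974), 287--297.\\
{[KMTT]} T. Kitayama, M. Morishita, R. Tange, Y. Terashima, On certain $L$-functions for deformations of knot group representations, Trans. Amer. Math. Soc. {\bf 370} (2018), 3171--3195.\\
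{[LLL]} Y. H. J. Lam, A. Landesman, D. Litt, Finite braid group orbits on $\SL$-character varieties, arXiv:2308.01376.\\
{[Ma]} B. Mazur, The theme of $p$-adic variation, Mathematics: frontiers and perspectives, AMS, 2000, 433--459.\\
{[Mn]} J. Manoharmayum, A structure theorem for subgroups of ${\rm GL}_n$ over complete local Noetherian rings with large residual image, Proc. Amer. Math. Soc. {\bf 143} (2015), 2743--2758.\\
{[Mo]} M. Morishita, Knots and Primes, Universitext, Springer, 2012.\\
{[MP]} P. Menal-Ferrer, J. Porti, Twisted cohomology for hyperbolic three manifolds, Osaka J. Math. {\bf 49} (2012), 741--769.\\
{[MTTU]} M. Morishita, Y. Takakura, Y. Terashima, J. Ueki, On the universal deformations for $\SL$-representations of knot groups, Tohoku Math. J. {\bf 69} (2017), 67--84.\\
{[Mu]} D. Mumford, Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971), 181--192.\\
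{[PR]} B. Poonen, E. Rains, Random maximal isotropic subspaces and Selmer groups, J. Amer. Math. Soc. {\bf 25} (2012), 245--269.\\
{[SW]} W. Sawin, M. M. Wood, Finite quotients of $3$-manifold groups, Invent. Math. {\bf 237} (2024), 349--440.\\
{[TTU]} R. Tange, A. T. Tran, J. Ueki, Non-acyclic $\SL$-representations of twist knots, $-3$-Dehn surgeries, and $L$-functions, Int. Math. Res. Not. (2022), no. 15.\\
{[Wo]} M. M. Wood, An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland, Res. Math. Sci. {\bf 8} (2021).
\end{flushleft}

\end{document}
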